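\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{latexsym}
\newtheorem{satz}{Theorem}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{theorem}[satz]{Theorem}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{corollary}[satz]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.} }{\hfill$\Box$\par\bigskip}

\def\eps{\varepsilon}
\def\F{{\mathbb F}}
\def\E{\mathsf{E}}
\def\T{\mathsf{T}}
\def\G{\Gamma}
\def\D{\Delta}
\def\tr{{\rm tr}\,}

\title{On superquadratic tripling of multiplicative subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
 Annotation.
\end{center}

{\it \small
We show that a multiplicative subgroup $\G\subset\F_p^*$ with $|\G|\le p^{33/70-\eps}$
satisfies $|3\G|\gg|\G|^{2+c(\eps)}$, where $c(\eps)>0$.
For $|\G|\le p^{36/97}$ the exponent is $2+1/36$, up to logarithms.
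In the whole range $|\G|<\sqrt p$ we reduce the logarithmic loss in Shkredov's bound
$|3\G|\gg|\G|^2/\log|\G|$.
For subgroups of even order comparable to $\sqrt p$ we obtain the sharp estimate $|3\G|\gg p$.
}

\section{Introduction}
\label{sec:introduction}

Let $p$ be a prime and let $\G$ be a subgroup of $\F_p^*$.
One expects the sumsets $2\G=\G+\G$, $3\G=\G+\G+\G,\dots$ to be nearly as large as counting allows.
Shkredov \cite{Sh_tripling} proved that
\begin{equation}\label{f:old}
    |3\G|\gg\frac{|\G|^2}{\log|\G|}\,,\qquad\mbox{provided }|\G|<\sqrt p\,.
\end{equation}
His argument passes through the inclusion $(\G+1)(\G+1)\subseteq3\G+1$, so it cannot give more than $|\G|^2$.
Murphy, Rudnev, Shkredov and Shteinikov \cite[Corollary 7]{MRSS} later obtained the corresponding energy estimate:
for $|\G|<\sqrt p$,
\begin{equation}\label{f:T3}
    \T_3(\G):=|\{a+b+c=a'+b'+c'~:~a,b,c,a',b',c'\in\G\}|\ll|\G|^4\log|\G|\,.
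\end{equation}
We know of no published improvement of (\ref{f:old}).
Our main result goes beyond the exponent $2$.
The signs $\lesssim$, $\gtrsim$ hide absolute constants and fixed powers of $\log|\G|$.

\begin{theorem}\label{t:main}
    Let $\G\subset\F_p^*$ be a multiplicative subgroup, $3\le|\G|<\sqrt p$. Then
\begin{equation}\label{f:main}
    |3\G|\gtrsim|\G|^2\cdot\min\left\{|\G|^{1/90},\ \big(p\,|\G|^{-70/33}\big)^{1/3}\right\}.
\end{equation}
    Moreover,
\begin{equation}\label{f:main'}
    |3\G|\gtrsim|\G|^{2+\frac1{54}}\ \mbox{ if }\ |\G|\le p^{4/9},
    \qquad
    |3\G|\gtrsim|\G|^{2+\frac1{36}}\ \mbox{ if }\ |\G|\le p^{36/97}.
\end{equation}
\end{theorem}

Thus (\ref{f:old}) can be improved by a power for $|\G|\le p^{33/70-\eps}$, where $33/70=0.4714\ldots$
Since $|3\G|\le p$, no exponent larger than $1/2$ can replace $33/70$.
Our second result improves (\ref{f:old}) in its entire range.

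\begin{theorem}\label{t:log}
    Let $\G\subset\F_p^*$ be a multiplicative subgroup, $3\le|\G|<\sqrt p$. Then
\begin{equation}\label{f:log}
    |3\G|\gg\frac{|\G|^2}{\sqrt{\log|\G|\,\log\log|\G|}}
\end{equation}
    and
\begin{equation}\label{f:log'}
    |2\G-\G|\gg\frac{|\G|^2}{\sqrt{\min\{\log|\G|,\ p\,|\G|^{-2}\}}}\,.
\end{equation}
    In particular, if $|\G|$ is even and $|\G|\gg\sqrt p$, then $|3\G|\gg p$.
\end{theorem}

The last assertion follows because $-1\in\G$ for even $|\G|$, and it is sharp up to a constant.
For comparison, Glibichuk \cite{Glibichuk} proved that $|4\G|>p/2$ for $|\G|>\sqrt p$,
and the estimates of Macourt, Shkredov and Shparlinski \cite{MSS} give $|3\G|\gg p$ for $|\G|\ge\sqrt{p\log p}$.
A real analogue of Theorem \ref{t:main} with the two operations interchanged is due to
Roche--Newton and Shkredov \cite{RS}.
In characteristic zero much stronger results on sums of sets with few products are known,
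see \cite{HMS}, but they rely on Diophantine tools.

The natural conjecture is $|3\G|\ge\min\{p,|\G|^3\}^{1-o(1)}$, and we do not prove it.
We also obtain no power saving for $p^{33/70}\le|\G|\le p^{1/2-\eps}$.

Here is the idea of the proof, in a model case. Write $t=|\G|$ and suppose that $Q=3\G$ has about $t^2$ elements.
This forces $\G$ to have many popular differences.
Suppose that there are $t^{5/3}$ of them, each with $t^{1/3}$ representations.
For such a difference $d$ we have the Katz--Koester inclusion \cite{KK}
$$
    \big(\G\cap(\G-d)\big)+\G+\G\subseteq Q\cap(Q-d)\,.
$$
We apply the third moment method of Schoen and Shkredov \cite{SS} twice, once for each copy of $\G$,
and find that the left--hand side typically has at least $t^{11/6}$ elements.
On the other hand, $Q$ is $\G$--invariant, so on average the right--hand side has
$O(t^4/p+t^{16/9})$ elements. This is a contradiction when $p$ is much larger than $t^{13/6}$.

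Several of these sets are too large for Stepanov's method in the form used in \cite{Sh_tripling},
and some are not $\G$--invariant.
We use instead the Szemer\'edi--Trotter theorem in $\F_p^2$, proved recently by Lewko \cite{Lewko}
and independently by Miao and Xie \cite{MX}.
The third ingredient is Shkredov's eigenvalue method \cite{Sh_ineq,OSS}.

\section{Notation}
\label{sec:definitions}

Throughout, $t=|\G|<\sqrt p$ and $L=\log t$, with logarithms to base $2$.
We assume that $t$ exceeds a large absolute constant, since otherwise both theorems are trivial.
A set $Z\subseteq\F_p$ is {\it invariant} if $Z\G=Z$.
A {\it union of cosets} is a nonempty invariant subset of $\F_p^*$, so it has at least $t$ elements.

For $X\subseteq\F_p$ put
$$
    r_X(x)=|X\cap(X-x)|\,,\qquad f_X(x)=r_X(x)-\frac{|X|^2}{p}\,.
$$
Both functions are even, and they are constant on cosets of $\G$ if $X$ is invariant.
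We write $r=r_\G$ and $\G_d=\G\cap(\G-d)$. The energies we need are
$$
    \E(X,Y)=\sum_x r_X(x)r_Y(x)\,,\qquad\E_3(X)=\sum_x r_X(x)^3\,,
$$
$$
    \E^*(X,Y)=\E(X,Y)-\frac{|X|^2|Y|^2}{p}=\sum_{y,y'\in Y}f_X(y-y')\,.
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{f:CS}
    |X+Y|\ge\frac{|X|^2|Y|^2}{\E(X,Y)}\,,\qquad|3\G|\ge\frac{t^6}{\T_3(\G)}\,.
\end{equation}
Two triples in $X\times Y\times Y$ have the same image under $(x,y,z)\mapsto(x+y,x+z)$
exactly when they differ by some $(-h,h,h)$. Hence
\begin{equation}\label{f:triples}
    \sum_{u,v}|\{(x,y,z)\in X\times Y\times Y~:~x+y=u,\ x+z=v\}|^2=\sum_h r_X(h)\,r_Y(h)^2\,.
\end{equation}
The Fourier transform is $\widehat g(\xi)=\sum_x g(x)e^{-2\pi i\xi x/p}$, and a set is identified with its indicator.
Note that $\widehat{f_X}(0)=0$ and $\widehat{f_X}(\xi)=|\widehat X(\xi)|^2$ for $\xi\ne0$.

\section{On invariant sets}
\label{sec:invariant}

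We use the following result of Lewko \cite[Theorem 1]{Lewko}.

\begin{theorem}\label{t:ST}
    The number $I$ of incidences between $m$ points and $n$ lines in $\F_p^2$ satisfies
    $I\le mn/p+3(mn)^{2/3}+m+n$.
\end{theorem}

For non-vertical lines it follows that
\begin{equation}\label{f:ST}
    |I-mn/p|\ll(mn)^{2/3}+m+n\,.
\end{equation}
Indeed, if $mn\le p^3$, then $mn/p\le(mn)^{2/3}$.
If $mn>p^3$, use Vinh's estimate \cite{Vinh} $|I-mn/p|\le\sqrt{pmn}\le(mn)^{2/3}$.
(It holds because the number $i(l)$ of our points on a line $l$ satisfies
$\sum_l(i(l)-m/p)^2\le pm$, the sum being over all $p^2$ non-vertical lines.)

The next lemma is Elekes's construction \cite{Elekes}.
For small invariant sets it is known from Stepanov's method, see \cite{HBK,SV}.

\begin{lemma}\label{l:inc}
    Let $X\subseteq\F_p$ be any set and let $D$ be a union of cosets. Then
\begin{equation}\label{f:inc}
    \Big|\sum_{d\in D}f_X(d)\Big|\ll t^{-1/3}|X|^{4/3}|D|^{2/3}\,.
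\end{equation}
    If $D_1,D_2,D_3$ are unions of cosets, then for any choice of signs
\begin{equation}\label{f:inc3}
    |\{d_1\pm d_2\pm d_3=0~:~d_i\in D_i\}|\ll\frac{|D_1||D_2||D_3|}{p}+t^{-1/3}(|D_1||D_2||D_3|)^{2/3}\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $N$ be the number of $(x,y)\in X\times Y$ with $x-y\in D$.
The points of $X\times D$ and the $t|Y|$ distinct lines $v=\gamma(u-y)$, $\gamma\in\G$, $y\in Y$,
have exactly $tN$ incidences. By (\ref{f:ST}),
\begin{equation}\label{f:N}
    \Big|N-\frac{|X||Y||D|}{p}\Big|\ll t^{-1/3}(|X||Y||D|)^{2/3}+\frac{|X||D|}{t}+|Y|\,.
\end{equation}
Take $Y=X$. If $|D|\le t|X|$, the first term on the right dominates and we get (\ref{f:inc}).
If $|D|>t|X|$, then (\ref{f:inc}) follows from the trivial bound $|X|^2$.

For (\ref{f:inc3}) we may negate and permute the sets.
So take $X=D_1$, $Y=D_2$, $D=D_3$, where $D_2$ is the largest.
The first term in (\ref{f:N}) then dominates the second.
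It also dominates the third, unless $t|D_2|>(|D_1||D_3|)^2$.
In that case it is at least $|D_1||D_3|\ge N$.
\end{proof}

Let $Z$ be invariant and $\kappa>0$.
Applying (\ref{f:inc}) to the sets of nonzero $x$ where $f_Z\ge\kappa$ and where $f_Z\le-\kappa$, we get
\begin{equation}\label{f:weak}
    |\{x\ne0~:~|f_Z(x)|\ge\kappa\}|\ll\frac{|Z|^4}{t\kappa^3}\,.
\end{equation}
Since $t^2<p$, this contains the classical estimate
\begin{equation}\label{f:weakG}
    |\{x\ne0~:~r(x)\ge\D\}|\ll t^3\D^{-3}\qquad(\D\ge1)\,,
\end{equation}
and hence
\begin{equation}\label{f:classical}
    \max_{x\ne0}r(x)\ll t^{2/3}\,,\qquad\E(\G,\G)\ll t^{5/2}\,,\qquad\E_3(\G)\ll t^3L\,.
\end{equation}

When $D$ is much smaller than $X$, estimate (\ref{f:inc}) can be improved by the eigenvalue method.
For $Z=B=\G$ the next lemma gives the exponent $22/9$ of \cite{Sh_ineq,OSS}.
We need a version for two sets, with the main term subtracted.

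\begin{lemma}\label{l:eigen}
    Let $Z$ be invariant, $|Z|\ge t$, and let $B$ be a union of cosets with $|B|\le t^2$ and $t|B|^2\le p^2$. Then
\begin{equation}\label{f:eigen}
    \E^*(Z,B)\lesssim|Z|^{4/3}|B|^{5/3}t^{-5/9}\,(1+t|B|/p)^{1/9}
\end{equation}
    and
\begin{equation}\label{f:eigen'}
    \sum_{d\in B}f_Z(d)\lesssim|Z|^{7/6}|B|^{5/6}t^{-5/18}\,(1+t|B|/p)^{1/18}\,.
\end{equation}
\end{lemma}
\begin{proof}
First we bound $\E_3(B)$. The point $x=0$ contributes $|B|^3$.
The points with $r_B(x)\le2|B|^2/p$ contribute at most $4|B|^6/p^2$.
At the other points $r_B\le2f_B$, and we use (\ref{f:weak}) on $O(L)$ dyadic levels. Thus
\begin{equation}\label{f:E3B}
    \E_3(B)\lesssim|B|^4/t\,.
\end{equation}

Put $f=f_Z$ and $k=\E^*(Z,B)/|B|^2$.
If $k\le40|Z||B|^{-2/3}$, then (\ref{f:eigen}) holds because $|Z||B|\ge t^2$. Suppose that $k$ is larger.
The matrix $M=(f(b-b'))_{b,b'\in B}$ is the Gram matrix of translates of the function $Z(x)-|Z|/p$,
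so it is positive semidefinite. Its entries add up to $k|B|^2$.
Writing $\|\cdot\|_q$ for the Schatten norms, we therefore have $\tr M^3=\|M\|_3^3\ge(k|B|)^3$.

Let $g(x)=f(x)$ if $x\ne0$ and $|f(x)|\ge k/40$, and let $g(x)=0$ otherwise.
Let $G=(g(b-b'))_{b,b'\in B}$.
Then $M-G$ is $f(0)$ times the identity plus a matrix with entries at most $k/40$ in modulus.
Since $|f|\le|Z|$ and $\|\cdot\|_3\le\|\cdot\|_2$,
$$
    \|M-G\|_3\le|Z||B|^{1/3}+k|B|/40\le\|M\|_3/20\,.
$$
By H\"older's inequality for Schatten norms, $\tr G^3\ge\frac12\|M\|_3^3\ge\frac12(k|B|)^3$. On the other hand,
$$
    \tr G^3=\sum_{x,y}g(x)g(y)g(x-y)\,|B\cap(B-x)\cap(B-y)|\,,
$$
and $\sum_{x,y}|B\cap(B-x)\cap(B-y)|^2=\E_3(B)$. Hence
\begin{equation}\label{f:trace}
    (k|B|)^6\ll\E_3(B)\sum_{x,y}g(x)^2g(y)^2g(x-y)^2\,.
\end{equation}
Split the support of $g$ into the invariant sets $A_i=\{x:\kappa_i\le|g(x)|<2\kappa_i\}$, where $\kappa_i=2^ik/40$, $i\ge0$.
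Only $O(L)$ of them are nonempty, and $|A_i|\ll|Z|^4/(t\kappa_i^3)$ by (\ref{f:weak}).
By (\ref{f:inc3}), the sum in (\ref{f:trace}) is
$$
    \ll\frac1p\Big(\sum_i\kappa_i^2|A_i|\Big)^3+t^{-1/3}\Big(\sum_i\kappa_i^2|A_i|^{2/3}\Big)^3
    \lesssim\frac{|Z|^{12}}{pt^3k^3}+\frac{|Z|^8}{t^{7/3}}\,.
$$
Together with (\ref{f:E3B}) this gives $k^9\lesssim|Z|^{12}|B|^{-2}t^{-4}p^{-1}$ or $k^6\lesssim|Z|^8|B|^{-2}t^{-10/3}$.
Either bound implies (\ref{f:eigen}).

Finally, let $\phi(z)$ be the number of representations of $z$ in $Z+B$, minus $|Z||B|/p$.
Then $\sum_{d\in B}f_Z(d)=\sum_{z\in Z}\phi(z)$ and $\sum_z\phi(z)^2=\E^*(Z,B)$.
So (\ref{f:eigen'}) follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{On sumsets of multiplicative subgroups}
\label{sec:ms}

For $0\le j\le L$ let $D_j=\{x\ne0:2^j\le r(x)<2^{j+1}\}$.
Fix $j$ for which $2^j|D_j|^{2/3}$ is largest and, for the rest of the paper, put
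$$
    D=D_j\,,\qquad\D=2^j\,,\qquad\mu=\D|D|^{2/3}\,,\qquad W=\D^2|D|\,.
$$
The next two lemmas work in opposite directions.
If $\mu$ is small, then $3\G$ is large. If $\mu$ is large, then adding $\G$ enlarges a set considerably.

\begin{lemma}\label{l:T3}
    We have $\T_3(\G)\ll t^6/p+t^{7/2}+L^3t^{-1/3}\mu^3$.
\end{lemma}
\begin{proof}
We have $\T_3(\G)=\sum_{x+y+z=0}r(x)r(y)r(z)$.
The terms with $xyz=0$ contribute at most $3t\,\E(\G,\G)\ll t^{7/2}$.
By (\ref{f:inc3}), the others contribute
$$
    \ll\frac1p\Big(\sum_i2^i|D_i|\Big)^3+t^{-1/3}\Big(\sum_i2^i|D_i|^{2/3}\Big)^3\,,
$$
and $\sum_i2^i|D_i|\le t^2$.
\end{proof}

The following is a version of an inequality of Schoen and Shkredov \cite{SS} and of Li and Roche--Newton \cite{LR}.

\begin{lemma}\label{l:add}
    For any $C\subseteq\F_p$ with $t\le|C|\le t^{7/4}$,
$$
    |C+\G|\gtrsim\min\left\{|C|^{1/2}\mu^{3/2}t^{-1},\ |C|^{1/3}(pW)^{1/2}t^{-5/6}\right\}.
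$$
\end{lemma}
\begin{proof}
Apply (\ref{f:inc}) to $C$ and each $D_i$. By (\ref{f:weakG}) and (\ref{f:classical}),
$$
    \sum_hr_C(h)r(h)^2\ll|C|t^2+\frac{|C|^2t^{5/2}}{p}+L\,t^{5/3}|C|^{4/3}\lesssim t^{5/3}|C|^{4/3}\,.
$$
The last step uses $t\le|C|\le t^{7/4}$ and $p>t^2$.

Let $P=C+\G$. There are at least $|C|\D|D|$ triples $(c,y,z)\in C\times\G\times\G$ with $y-z\in D$.
Each gives a pair $(c+y,c+z)\in P\times P$ whose difference is in $D$.
By the Cauchy--Schwarz inequality, (\ref{f:triples}) and (\ref{f:inc}),
$$
    \frac{(|C|\D|D|)^2}{t^{5/3}|C|^{4/3}}\lesssim\sum_{d\in D}r_P(d)\ll\frac{|P|^2|D|}{p}+t^{-1/3}|P|^{4/3}|D|^{2/3}\,.
$$
The two terms on the right give the two terms of the minimum.
\end{proof}

Put $S=2\G$, $Q=3\G$ and $K=\max\{1,|Q|/t^2\}$.
By (\ref{f:old}) we have $|Q|\gtrsim Kt^2$, so it is enough to bound $K$ from below.
In proving Theorem \ref{t:main} and the two propositions below we may assume that
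\begin{equation}\label{f:assume}
    K\le t^{1/36}\qquad\mbox{and}\qquad K\le cp/t^2
\end{equation}
for a small absolute constant $c>0$, since otherwise the claimed bounds are immediate.
Then $\T_3(\G)\ge t^4/K$, so the last term in Lemma \ref{l:T3} dominates.
Using also $\D|D|\le t^2$, we obtain
\begin{equation}\label{f:mu}
    \mu^3\gtrsim\frac{t^{13/3}}{K}\,,\qquad
    W\ge\frac{\mu^3}{t^2}\gtrsim\frac{t^{7/3}}{K}\,,\qquad
    \D\ge\frac{\mu^3}{t^4}\gtrsim\frac{t^{1/3}}{K}\,,\qquad
    |D|\lesssim Kt^{5/3}\,.
\end{equation}

Since $\sum_dr_{\G_d}(x)=r(x)^2$, we have $\sum_d\E(\G,\G_d)=\E_3(\G)$. Therefore the union of cosets
$$
    B=\{d\in D~:~\E(\G,\G_d)\le2\E_3(\G)/|D|\}
$$
has at least $|D|/2$ elements. For $d\in B$ put $C_d=\G_d+\G$. By (\ref{f:CS}) and (\ref{f:classical}),
\begin{equation}\label{f:Cd}
    |C_d|\gtrsim W/t\,,\qquad t\le|C_d|\ll t^{5/3}\,.
\end{equation}
Since $\G_d$ and $\G_d+d$ lie in $\G$, we also have
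\begin{equation}\label{f:KK}
    C_d\subseteq S\cap(S-d)\,,\qquad C_d+\G\subseteq Q\cap(Q-d)\,.
\end{equation}

\begin{proposition}\label{p:first}
    If $p\ge t^{13/6}$, then
$$
    K\gtrsim\min\left\{t^{1/36},\ (p\,t^{-4/3})^{1/49},\ (p\,t^{-13/6})^{1/3}\right\}.
$$
\end{proposition}
\begin{proof}
Let $d\in B$. Lemma \ref{l:add}, (\ref{f:Cd}) and (\ref{f:KK}) give
$$
    r_Q(d)\gtrsim\min\left\{W^{1/2}\mu^{3/2}t^{-3/2},\ W^{5/6}p^{1/2}t^{-7/6}\right\}.
$$
Put $R=W^{1/2}t^{2/3}K^{-1/2}$. By (\ref{f:mu}), the first term is $\gtrsim R$
and the second is $\gtrsim R\,p^{1/2}t^{-19/18}K^{1/6}\ge R$. So $r_Q(d)\gtrsim R$ for all $d\in B$.
From (\ref{f:mu}) and the identity $W=\mu^2|D|^{-1/3}$ we get two lower bounds for $R$:
\begin{equation}\label{f:R}
    R\gtrsim t^{11/6}K^{-1}\,,\qquad R\gtrsim t^{19/9}K^{-5/6}|D|^{-1/6}\,.
\end{equation}

If $r_Q(d)\le2|Q|^2/p$ for some $d\in B$, then the first of them gives $K^3\gtrsim p\,t^{-13/6}$.
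If $t|B|^2>p^2$, then $K\gtrsim p\,t^{-13/6}$ by (\ref{f:mu}).
In both cases we are done. So we may assume that Lemma \ref{l:eigen} applies to $Q$ and $B$,
and that $f_Q\ge r_Q/2$ on $B$. Then
$$
    \sum_{d\in B}f_Q(d)\gtrsim R|D|\gtrsim t^{19/9}K^{-5/6}|D|^{5/6}\,.
$$
We compare this with our two upper bounds, using $|Q|\le Kt^2$. Estimate (\ref{f:inc}) gives
$$
    t^{19/9}K^{-5/6}|D|^{5/6}\lesssim t^{7/3}K^{4/3}|D|^{2/3}\,,
    \qquad\mbox{that is,}\qquad|D|\lesssim t^{4/3}K^{13}\,.
$$
Estimate (\ref{f:eigen'}) gives
$$
    t^{19/9}K^{-5/6}\lesssim t^{37/18}K^{7/6}(1+t|D|/p)^{1/18}\,,
    \qquad\mbox{that is,}\qquad t\lesssim K^{36}(1+t|D|/p)\,.
$$
Hence either $K^{36}\gtrsim t$ or $K^{36}\gtrsim p/|D|\gtrsim p\,t^{-4/3}K^{-13}$, as required.
\end{proof}

To treat larger subgroups we need a single $x\ne0$ for which $r_Q(x)$ is larger than $t^{11/6}$.
We find it by considering two cases, according to the size of $\max_{x\ne0}r_S(x)$.

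\begin{proposition}\label{p:second}
    If $t^{70/33}\le p\le t^{11/5}$, then $K\gtrsim\min\{t^{1/90},\ (p\,t^{-70/33})^{1/3}\}$.
\end{proposition}
\begin{proof}
By (\ref{f:Cd}), (\ref{f:KK}) and (\ref{f:inc}),
$$
    \frac{W|D|}{t}\lesssim\sum_{d\in D}r_S(d)\ll\frac{|S|^2|D|}{p}+t^{-1/3}|S|^{4/3}|D|^{2/3}\,.
$$
So $|S|^2\gtrsim pW/t$ or $|S|^2\gtrsim\mu^3/t$. In either case (\ref{f:mu}) gives
\begin{equation}\label{f:S}
    |S|^2\gtrsim t^{10/3}/K\,.
\end{equation}
Put
$$
    V=\min\{t^{17/9},\ p^{3/8}t^{13/12}\}\,,\qquad\varrho=t^{10/3}/V\,,\qquad U=\max_{x\ne0}r_Q(x)\,.
$$
Note that $t^{13/9}\le\varrho\le t^{3/2}$. We claim that $U\gtrsim V/K$.

Suppose first that $r_S(x)\le\varrho$ for all $x\ne0$. Take $d\in D$.
Then $S+\G_d\subseteq Q\cap(Q-d)$ and $\E(S,\G_d)\le|S||\G_d|+\varrho|\G_d|^2$.
By (\ref{f:CS}), (\ref{f:mu}), (\ref{f:S}) and (\ref{f:assume}),
$$
    U\gg\min\{|S|\D,\ |S|^2/\varrho\}\gtrsim\min\{t^2K^{-3/2},\ V/K\}=V/K\,.
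$$

Suppose now that $r_S(x)>\varrho$ for some $x\ne0$.
Choose $C\subseteq S\cap(S-x)$ with $|C|=\lceil\varrho\rceil$.
Then $C+\G\subseteq Q\cap(Q-x)$, and Lemma \ref{l:add} with (\ref{f:mu}) gives
$$
    U\gtrsim K^{-1/2}\min\{\varrho^{1/2}t^{7/6},\ \varrho^{1/3}p^{1/2}t^{1/3}\}\ge K^{-1/2}V\,.
$$
The last inequality is the reason for our choice of $V$. This proves the claim.

For the upper bound let $F=\max_{\xi\ne0}|\widehat\G(\xi)|$.
Since $\widehat\G$ is constant on cosets, (\ref{f:T3}) gives $tF^6\le p\,\T_3(\G)\lesssim pt^4$.
This is the known bound $F\lesssim p^{1/6}t^{1/2}$ of \cite{Sh_average}. For $x\ne0$,
$$
    t|f_Q(x)|=\Big|\sum_{\gamma\in\G}f_Q(\gamma x)\Big|\le\frac Fp\sum_\xi|\widehat Q(\xi)|^2=F|Q|\,.
$$
Consequently $V/K\lesssim U\lesssim K^2t^4/p+Kt^{3/2}p^{1/6}$. If the first term dominates, then
$$
    K^3\gtrsim\min\{p\,t^{-19/9},\ (p\,t^{-70/33})^{11/8}\}\ge p\,t^{-70/33}\,.
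$$
If the second dominates, then
$$
    K^2\gtrsim\min\{t^{7/18}p^{-1/6},\ (p/t^2)^{5/24}\}\ge\min\{t^{1/45},\ t^{5/198}\}=t^{1/45}\,.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $p<t^{70/33}$, then (\ref{f:main}) follows from (\ref{f:old}).
If $t^{70/33}\le p\le t^{11/5}$, it is Proposition \ref{p:second}.
The minimum in Proposition \ref{p:first} is at least $t^{1/90}$ for $p\ge t^{11/5}$,
at least $t^{1/54}$ for $p\ge t^{9/4}$, and equal to $t^{1/36}$ for $p\ge t^{97/36}$.
This completes the proof of (\ref{f:main}) and gives (\ref{f:main'}).
\end{proof}

\section{On the logarithmic factor}
\label{sec:log}

We now prove Theorem \ref{t:log}, and no longer assume (\ref{f:assume}).
Fix a sign $\epsilon=\pm1$ and put $S=\epsilon\G+\G$, $Q=S+\G$.
Let $\rho(s)$ be the number of pairs $(x,y)\in\epsilon\G\times\G$ with $x+y=s$.
Let $\Theta$ be the least integer such that $\rho(x+y)\le\Theta$ for at least $t^2/4$ of these pairs,
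and call such pairs {\it good}. Then $1\le\Theta\le t$ and $|S|\ge t^2/(4\Theta)$.
By minimality, more than $3t^2/4$ pairs satisfy $\rho(x+y)\ge\Theta$.

We save one half of the logarithm by applying the third moment method to good pairs only.

\begin{proposition}\label{p:log}
    Let $\ell=\log(2+\Theta t^{-1/3})$ and $\lambda=\min\{L,\ 1+p\Theta t^{-7/3}\}$.
    Then $|Q|\gg t^2/\sqrt{\ell\lambda}$.
\end{proposition}
\begin{proof}
We may assume that $|Q|\le p/2$. Then $\E^*(S,\G)\ge|S|^2t^2/(2|Q|)$ by (\ref{f:CS}).
Put $f=f_S$. The set of good pairs is preserved by dilations from $\G$,
so every $y\in\G$ lies in the same number $n\ge t/4$ of good pairs $(x,y)$.
Let $N(u,v)$ count the triples $(x,y,z)$ with $(x,y)$ good, $z\in\G$, $x+y=u$ and $x+z=v$. Then
$$
    n\,\E^*(S,\G)=\sum_{u,v\in S}N(u,v)f(u-v)\,,
$$
whence
\begin{equation}\label{f:two}
    \frac{|S|^4t^6}{|Q|^2}\ll\sum_{u,v}N(u,v)^2\cdot\sum_{u,v\in S}f(u-v)^2\,.
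\end{equation}

As in (\ref{f:triples}), the first factor is at most $\sum_hP(h)r(h)$,
where $P(h)$ counts the good pairs $(x,y)$ with $x-h\in\epsilon\G$ and $y+h\in\G$.
We have $P(h)\le r(h)^2$ and $\sum_hP(h)\le\Theta t^2$.
So the terms with $h=0$ or $r(h)\le t/\Theta$ contribute at most $2t^3$.
By (\ref{f:classical}), the remaining values of $r(h)$ occupy $O(\ell)$ dyadic levels.
By (\ref{f:weakG}), each level contributes $O(t^3)$. Thus the first factor is $O(\ell t^3)$.

The second factor equals
$$
    \sum_xf(x)^3+\frac{|S|^2}{p}\sum_xf(x)^2\,.
$$
Let $a_1,a_2,\dots$ be the values of $|\widehat S|^2$ on the cosets of $\G$ in $\F_p^*$.
By Parseval's identity, $\sum_ia_i\le p|S|/t$ and $\sum_xf(x)^2=\frac tp\sum_ia_i^2\le p|S|^2/t$.
So the second term is at most $|S|^4/t$.

We bound $\sum_xf(x)^3$ from above in two ways.
The point $x=0$ and the points with $f(x)\le1$ contribute at most $|S|^3+|S|^2$.
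Applying (\ref{f:weak}) to the other points, we get $\sum_xf(x)^3\ll L|S|^4/t$.
Alternatively, by (\ref{f:inc3}) any three cosets contain $O(t^{5/3})$ solutions of $\xi_1+\xi_2+\xi_3=0$. Hence
$$
    \sum_xf(x)^3=\frac1{p^2}\sum_{\xi_1+\xi_2+\xi_3=0}\widehat f(\xi_1)\widehat f(\xi_2)\widehat f(\xi_3)
    \ll\frac{t^{5/3}}{p^2}\Big(\frac{p|S|}{t}\Big)^3\ll\frac{|S|^4}{t}\cdot\frac{p\Theta}{t^{7/3}}\,.
$$
Thus the second factor in (\ref{f:two}) is $O(\lambda|S|^4/t)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:log}]
It remains to bound $\Theta$.

Let $\epsilon=1$. We may assume that $|3\G|\le ct^2$ for a small absolute constant $c$.
Then $\T_3(\G)\ge t^4/c$, and Lemma \ref{l:T3} gives $\T_3(\G)\lesssim t^{-1/3}\mu^3$.
Let $S_0=\{s:\rho(s)\ge\Theta\}$.
By invariance, for each $y\in\G$ more than $3t/4$ elements $x\in\G$ satisfy $x+y\in S_0$.
So there are at least $t\D|D|/2$ triples $(x,y,z)\in\G^3$ with $x+y,\,x+z\in S_0$ and $y-z\in D$.
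By the Cauchy--Schwarz inequality, (\ref{f:triples}) and (\ref{f:classical}),
we get $\sum_{d\in D}r_{S_0}(d)\gtrsim\D^2|D|^2/t$. Therefore
$$
    t^{-1/3}\mu^3\gtrsim\T_3(\G)=\sum_{s,s'}\rho(s)\rho(s')r(s-s')\ge\Theta^2\D\sum_{d\in D}r_{S_0}(d)\gtrsim\Theta^2\mu^3/t\,.
$$
Thus $\Theta\lesssim t^{1/3}$ and $\ell\ll\log L$. Proposition \ref{p:log} gives (\ref{f:log}).

Let $\epsilon=-1$, so that $\rho=r$. We show that $\Theta\ll t^{1/3}$.
This is the argument behind the bound $|\G-\G|\gtrsim t^{5/3}$ of \cite{SV,MRSS},
with the logarithm removed as in Beck's theorem \cite{Beck}.
Let $A=\{x\ne0:r(x)\ge\Theta\}$, so that $|A|\le t^2/\Theta$.
Call $(u,v)\in\G\times\G$ {\it admissible} if $u-1$, $v-1$ and $u-v$ lie in $A$.
By invariance, each of these conditions fails for at most $t^2/4+t$ points.
So at least $t^2/5$ points are admissible.

By Theorem \ref{t:ST} and $t^2<p$, for $k\ge4$ there are $O(t^4/k^3+t^2/k)$ lines with at least $k$ points of $\G\times\G$.
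No line has more than $t$ points, so summing dyadically we see that these lines contain $O(t^4/k+t^3)$ pairs of distinct points.
The group $\G\times\G$ acts transitively on the points and maps lines to lines.
Hence only $O(t^2/k+t)$ points are joined to $(1,1)$ by such a line.
Taking $k$ to be a large constant, we find $\gg t^2$ admissible points with distinct ratios $(v-1)/(u-1)$.
Their dilates $(\gamma(u-1),\gamma(v-1))$, $\gamma\in\G$, are $\gg t^3$ distinct pairs in $A\times A$ with difference in $A$.
By (\ref{f:inc3}),
$$
    t^3\ll|A|^3/p+t^{-1/3}|A|^2\,.
$$
So $|A|\gg t^{5/3}$ and $\Theta\ll t^{1/3}$.
Then $\ell\ll1$ and $\lambda\ll\min\{L,p/t^2\}$, and Proposition \ref{p:log} gives (\ref{f:log'}).
\end{proof}

\section{Generalizations}
\label{sec:general}

The proof of Theorem \ref{t:main} does not need the three summands to be the same coset.

\begin{theorem}\label{t:cosets}
    For any $\alpha,\beta\in\F_p^*$, estimates (\ref{f:main}) and (\ref{f:main'}) remain true,
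    with constants independent of $\alpha$ and $\beta$, if $3\G$ is replaced by $\G+\alpha\G+\beta\G$.
\end{theorem}
\begin{proof}
Put $S=\G+\alpha\G$, $Q=S+\beta\G$ and $C_d=\G_d+\alpha\G$. We list the changes in Section \ref{sec:ms}.

The number of solutions of $a+\alpha b+\beta c=a'+\alpha b'+\beta c'$ in $\G$ is
$p^{-1}\sum_\xi|\widehat\G(\xi)\widehat\G(\alpha\xi)\widehat\G(\beta\xi)|^2$.
By H\"older's inequality this is at most $\T_3(\G)$.
Hence $|Q|\ge t^6/\T_3(\G)$, which gives (\ref{f:mu}) and, by (\ref{f:T3}), the analogue of (\ref{f:old}).

Define $B$ using $\E(\alpha\G,\G_d)$ in place of $\E(\G,\G_d)$. Since
$$
    \sum_d\E(\alpha\G,\G_d)=\sum_xr(x/\alpha)r(x)^2\le\E_3(\G)\,,
$$
we still have $|B|\ge|D|/2$ and (\ref{f:Cd}).

Lemma \ref{l:add} bounds $|C+\beta\G|=|\beta^{-1}C+\G|$ equally well, and the inclusions we used become
$$
    C_d\subseteq S\cap(S-d)\,,\qquad S+\beta\G_d\subseteq Q\cap(Q-\beta d)\,,
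$$
$$
    \big(S\cap(S-x)\big)+\beta\G\subseteq Q\cap(Q-x)\,.
$$
The sets $S$ and $Q$ are invariant, so the remaining steps are unchanged.
\end{proof}

\end{document}
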